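\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Spec}{\mathscr S}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bA}{\bar A}

\title{A Short Proof of the Lower Tail Estimate for the\\ Fourier Spectrum of Critical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garban, Pete and Schramm determined, up to constant factors, the probability that the Fourier spectral sample of a planar percolation crossing is nonempty but smaller than a given size. We give a short proof of their theorem, for critical site percolation on the triangular lattice and critical bond percolation on $\Z^2$. The two earlier proofs rely on quasi-multiplicativity of arm events in a pair of correlated configurations. Here that property is replaced by the Cauchy--Schwarz inequality, and the only percolation inputs are classical estimates for a single configuration.
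\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Some background}

A function $f$ of finitely many independent uniform bits $\omega_x\in\{-1,1\}$ can be expanded as $f=\sum_S\widehat f(S)\chi_S$, where $\chi_S=\prod_{x\in S}\omega_x$. If $f$ takes the values $\pm1$, the numbers $\widehat f(S)^2$ add up to one. They are then the law of a random set $\Spec_f$, the {\bf spectral sample} of $f$. Let $\omega^t$ be obtained from $\omega$ by resampling the bits independently, each with probability $1-e^{-t}$. Then
\begin{equation}\label{e.cov}
\mathrm{Cov}\bigl(f(\omega),f(\omega^t)\bigr)=\E\bigl[e^{-t|\Spec_f|};\ \Spec_f\ne\emptyset\bigr],
\end{equation}
so the small positive values of $|\Spec_f|$ decide how much noise $f$ can survive.

For percolation crossings, the study of these small values was begun by Benjamini, Kalai and Schramm \cite{BKS}, who proved noise sensitivity. Schramm and Steif \cite{SS} obtained polynomial bounds, and Garban, Pete and Schramm \cite{GPS} found the sharp answer.

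\subsection{The main result}

Throughout, the model is critical site percolation on the triangular lattice or critical bond percolation on $\Z^2$. Let $f_R$ equal $1$ if $[0,R]^2$ has an open left-right crossing and $-1$ otherwise, and write $\Spec_R=\Spec_{f_R}$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve only constants that depend on nothing but the lattice.

\begin{theorem}[{\cite[Theorem 1.1]{GPS}}]\label{t.main}
For all $1\le r\le R$ with $\E|\Spec_r|>1$,
\[
\P\bigl[0<|\Spec_R|<\E|\Spec_r|\bigr]\asymp\left(\frac{\E|\Spec_R|/R}{\E|\Spec_r|/r}\right)^2 .
\]
\end{theorem}

The condition $\E|\Spec_r|>1$ is implicit in \cite{GPS}. It can fail only for bounded $r$ (it does for $r=1$ on $\Z^2$), and when it fails the event on the left is empty.

The proof in \cite{GPS} combines an enumeration of the shapes of very small spectral samples, a partial independence property, and a large deviation inequality. Tassion and Vanneuville \cite{TV} later gave a simpler proof, in which \eqref{e.cov} is estimated by differential inequalities. The two proofs share their most technical ingredient, which is established in \cite[Section 5]{GPS} and imported into \cite{TV}: the probability that \emph{two correlated configurations} both have four arms is quasi-multiplicative. To prove this, one has to separate and glue arms in both configurations at once.

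The point of this paper is that this ingredient can be dropped. We also need no enumeration of shapes, no large deviation bound and no differential inequality. All that we assume about percolation is listed in Section~\ref{ss.arms}, and no result of \cite{GPS} or \cite{TV} is used.

\subsection{An outline of the proof}

Let $\alpha(r,k)$ be the probability of four alternating arms from radius $r$ to radius $k$, and let $\pi_t(r,k)$ be the probability that both $\omega$ and $\omega^t$ have such arms. Radius $0$ stands for a single bit. Fix a scale $\ell$, and take $t$ of order $1/(\ell^2\alpha(0,\ell))$. The theorem follows quickly from the bound $\pi_t(\ell,n)\lesssim\alpha(\ell,n)^2$ and its version near the boundary of the square. We regard $\pi_t$ as a squared norm for the inner product $\E[g(\omega)h(\omega^t)]$, and proceed in three steps.

In Section~\ref{s.one} we bound $\pi_s(0,k)$ from below in terms of $\pi_s(r,k)$. This is where one would normally glue arms in two configurations. Instead, we apply Cauchy--Schwarz with a test function that asks for four arms inside radius $r$ and four arms outside radius $2r$, with \emph{no connection} between them. Then only one configuration has to be glued.

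In Section~\ref{s.decay} we sum this bound over $r$ and obtain $\pi_t(\ell,k)\lesssim(\ell/k)^{2+c}$. We owe to \cite{TV} both this intermediate goal and the idea of reaching it by adding up the variance lost at different noise levels. To avoid gluing at the outer radius, we take the variance of the number of clusters that cross an annulus. Van den Berg and Nolin \cite{BN} used this count to avoid arm separation in a static problem.

In Section~\ref{s.sharp} we sort the frequencies of the four-arm event by how far they reach from the center. This gives a recursion over scales, which closes after a second use of Cauchy--Schwarz. The recursion treats the bulk, the sides and the corners together. Bounding spectral mass by pivotality, so that an annulus free of frequencies contributes a squared probability, comes from \cite[Lemmas 2.2 and 4.3]{GPS}, as does the distinction between sides and corners. Related variance bounds for Voronoi percolation appear in \cite{AGMT,Va}.

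Theorem~\ref{t.main} is deduced in Section~\ref{s.tail}. The appendix proves the one gluing lemma that we need.

\section{Preliminaries}

\subsection{A few definitions}

As in \cite{GPS}, a configuration is a coloring of closed {\bf tiles}, with white meaning open. Lattice edges have length $1$. For the triangular lattice, the tiles are the dual hexagons. For $\Z^2$, they are the squares of side $1/2$ centered at the points of $\frac12\Z^2$. Tiles at vertices are then always white, tiles at faces are always black, and tiles at edges are random. The centers of the random tiles are the {\bf bits}, and $\omega_x=1$ means that the tile of $x$ is white. Thus $f_R=1$ when a white path in $Q=[0,R]^2$ joins the left side to the right side.

Distances are measured in the sup norm. For a bit $z$, the {\bf box} $B(z,r)$ is the union of the tiles whose centers are within distance $r$ of $z$. We use the same symbol for the set of its bits. A {\bf cluster} of a union of tiles is a connected component of the union of its white tiles. We fix a bit $o$ and write $B(r)=B(o,r)$. By symmetry, the choice of $o$ does not matter.

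A radius is {\bf dyadic} if it belongs to $\{1,2,4,\dots\}$. \emph{All sums over radii run over dyadic values.}

\subsection{Arm events}\label{ss.arms}

For $r\in\{0\}\cup[1,\infty)$ and $k\ge\max(2r,1)$, let $A_z(r,k)$ be the event that at least two clusters of the annulus $B(z,k)\setminus B(z,r)$ touch both of its boundaries. By planar duality, this is the alternating {\bf four-arm event}. For $k<2r$, let $A_z(r,k)$ be the sure event. Note that
\begin{equation}\label{e.incl}
A_z(r,k)\subset A_z(r',k')\qquad\text{if } r\le r' \text{ and } k'\le k .
\end{equation}
Put $A(r,k)=A_o(r,k)$, $\alpha(r,k)=\P[A(r,k)]$ and $\alpha(k)=\alpha(0,k)$. Let $\Piv_x$ be the event that $x$ is pivotal for $f_R$.

We use the Harris and BK inequalities, the Russo--Seymour--Welsh (RSW) theorem, and the following classical facts, valid in both models. See \cite{Ke}, \cite[Sections 4, 5 and 8]{No}, \cite{We} and \cite[Chapter 6]{GS}. There is an $\epsilon>0$ such that, for $1\le r\le k$:
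\begin{enumerate}
\item[(A1)] $\alpha(r,k)\asymp\alpha(k)/\alpha(r)$ and $\alpha(r,k)\gtrsim(r/k)^{2-\epsilon}$.
\item[(A2)] An annulus with radii $r$ and $k$ is crossed by an arm of a given color with probability $O((r/k)^\epsilon)$. A half-annulus with these radii, based on a horizontal or vertical line, is crossed by two arms of different colors with probability $O(r/k)$, and by three alternating arms with probability $O((r/k)^2)$.
\item[(A3)] For large $R$, every bit $x\in[R/4,3R/4]^2$ has $\P[\Piv_x]\gtrsim\alpha(R)$.
\end{enumerate}
Define
\[
M(r)=\max\{d^2\alpha(d): d\le r\text{ dyadic}\},\qquad \gamma(r,k)=(k/r)^2\alpha(r,k)^2 .
\]
The function $M$ is nondecreasing. By (A1), for $1\le r\le k$,
\begin{equation}\label{e.M}
M(r)\asymp r^2\alpha(r),\qquad \frac{M(k)}{M(r)}\gtrsim\Bigl(\frac kr\Bigr)^{\epsilon},\qquad
\gamma(r,k)\asymp\Bigl(\frac{M(k)/k}{M(r)/r}\Bigr)^2\gtrsim\Bigl(\frac rk\Bigr)^{2-2\epsilon}.
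\end{equation}
Changing a radius by a bounded factor changes $\alpha$, $M$ and $\gamma$ by bounded factors.

A set $V$ of bits is {\bf pivotal} for a function if some change of the bits in $V$ changes the function's value. The next lemma is deterministic.

\begin{lemma}\label{l.local}
{\rm(a)} If $A_y(r,k)$ fails, then the colors in $B(y,r)$ have no effect on which points outside $B(y,k)$ are joined by white paths. The same holds for paths confined to a union of tiles that contains $B(y,k)$.

{\rm(b)} Let $k\ge64\max(\ell,1)$, $n\ge2k$ and $k/3\le|y-z|\le3k/2$. If $B(y,\ell)$ is pivotal for $A_z(\ell,n)$, then the events
\[
A_z(\ell,k/4),\qquad A_y(\ell,k/16),\qquad A_z(2k,n)
\]
all occur. They depend on disjoint sets of bits.
\end{lemma}

\begin{proof}
(a) A white path between two such points that visits $B(y,r)$ crosses the annulus before its first visit and after its last. The two crossings lie in the same cluster of the annulus, so we can reroute the path through that cluster.

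(b) The box $B(y,k/16)$ lies in $B(z,2k)\setminus B(z,k/4)$ and touches neither boundary of the annulus $B(z,n)\setminus B(z,\ell)$. So the second event holds by (a). The other two do not depend on $B(y,\ell)$, and by \eqref{e.incl} they hold for some coloring of that box.
\end{proof}

\subsection{The noise inner product}

For $t\ge0$ and functions $g,h$ of finitely many bits, set
\[
\ip gh_t=\E\bigl[g(\omega)h(\omega^t)\bigr]=\sum_Se^{-t|S|}\,\widehat g(S)\,\widehat h(S),\qquad \|g\|_t^2=\ip gg_t .
\]
We identify events with their indicators, so that $\pi_t(r,k)=\|A(r,k)\|_t^2$. Let $\E_U$ denote conditional expectation given the bits in $U$. The two expressions for $\ip gh_t$ give the following properties, which we use freely.
\begin{itemize}
\item If $h\ge0$, then $\ip gh_t$ is increasing in $g$. If $|g|\le h$, then $\|g\|_t\le\|h\|_t$.
\item If $g,h$ depend on bits in $U$ and $g',h'$ on bits outside $U$, then $\ip{gg'}{hh'}_t=\ip gh_t\ip{g'}{h'}_t$.
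\item $\|g\|_t$ is nonincreasing in $t$, and $\P[F]^2\le\|F\|_t^2\le\P[F]$ for every event $F$.
\item $\E_U$ is the orthogonal projection onto the span of $\{\chi_S:S\subset U\}$.
\end{itemize}
Suppose that $|g|\le1$, and let $\Lambda$ be the event that $V$ is pivotal for $g$. Then $|g-\E_{V^c}g|\le2\Lambda$, and therefore
\begin{equation}\label{e.proj}
\sum_{S\subset U,\ S\cap V\ne\emptyset}e^{-t|S|}\,\widehat g(S)^2=\bigl\|\E_U(g-\E_{V^c}g)\bigr\|_t^2\le4\,\|\E_U\Lambda\|_t^2 .
\end{equation}
Finally, let $\nabla_xg=\frac12(g|_{\omega_x=1}-g|_{\omega_x=-1})=\sum_{S\ni x}\widehat g(S)\chi_{S\setminus\{x\}}$. Then
\begin{equation}\label{e.grad}
\sum_x\|\nabla_xg\|_t^2=e^t\sum_S|S|\,e^{-t|S|}\,\widehat g(S)^2 .
\end{equation}
Since $f_R$ is increasing, $\nabla_xf_R$ is the indicator of $\Piv_x$. In particular,
\begin{equation}\label{e.first}
\E|\Spec_R|=\sum_x\P[\Piv_x],\qquad \P\bigl[|\Spec_R|=1\bigr]=\sum_x\P[\Piv_x]^2 .
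\end{equation}

\section{Lower bounds at a single scale}\label{s.one}

\subsection{The statement}

\begin{proposition}\label{p.one}
There are $\theta>0$ and a dyadic $r_0\ge64$ such that the following holds for all dyadic $r\ge r_0$ and all $0\le s\le2\theta/M(r)$. For dyadic $k\ge2r$,
\begin{equation}\label{e.one}
\pi_s(r,k)\le\tfrac18\,\pi_s(2r,k)+O(1)\,\frac{\pi_s(0,k)}{\alpha(r)} .
\end{equation}
For $R\ge16r$ and every bit $x\in[R/4,3R/4]^2$,
\begin{equation}\label{e.two}
\|\Piv_x\|_s^2\gtrsim\frac{\alpha(R)^2}{\alpha(r)} .
\end{equation}
\end{proposition}

The proof rests on two lemmas. The first is our substitute for gluing in two configurations.

\begin{lemma}\label{l.cs}
Let $r$ be dyadic and $s\ge0$. Suppose that the event $H$ and the function $\phi\ge0$ depend only on bits outside $B(2r)$. Then every event $F\subset A(0,2r)\cap H$ satisfies
\[
\sqrt{\alpha(r)}\;\|F\|_s\,\|\phi\|_s\ \ge\ \ip F\phi_s-O\bigl(sM(r)\bigr)\,\alpha(r)\,\ip H\phi_s .
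\]
\end{lemma}

The second involves no noise. It is proved in the appendix by a standard RSW construction.

\begin{lemma}\label{l.glue}
For every $\delta>0$ there are $c_\delta>0$ and $r_\delta$ such that, for all dyadic $r\ge r_\delta$ and $k\ge2r$,
\[
\P^*[A(0,k)]\ge c_\delta\,\alpha(r)\,\bigl(\P^*[A(r,k)]-\delta\bigr),
\]
where $\P^*$ denotes conditional probability given all the bits outside $B(2r)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.one}, assuming the lemmas]
Take $\delta=1/24$ and $r_0\ge r_\delta$. Let $F=A(0,k)$ and $\phi=H=A(2r,k)$, and write $P=\pi_s(2r,k)$. Both $F$ and $A(r,k)$ are contained in $H$, so Lemma~\ref{l.glue} gives
\[
\P^*[F]\ge c_\delta\,\alpha(r)\bigl(\P^*[A(r,k)]-\delta H\bigr).
\]
We take the inner product with $H$. Since $H$ depends only on bits outside $B(2r)$, the conditioning can be removed, and
\[
\ip FH_s\ge c_\delta\,\alpha(r)\bigl(\ip{A(r,k)}H_s-\delta P\bigr)\ge c_\delta\,\alpha(r)\bigl(\pi_s(r,k)-\delta P\bigr).
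\]
If $\theta$ is small enough, the error term in Lemma~\ref{l.cs} is at most $c_\delta\,\alpha(r)\,\delta P$. Hence
\[
\pi_s(r,k)\le2\delta P+\frac1{c_\delta}\sqrt{\frac{P\,\pi_s(0,k)}{\alpha(r)}}\le3\delta P+\frac1{4\delta c_\delta^2}\,\frac{\pi_s(0,k)}{\alpha(r)},
\]
which is \eqref{e.one}.

For \eqref{e.two}, let $n$ be the largest dyadic number not exceeding $R/8$. Then $n\ge2r$, and $\Piv_x\subset A_x(0,n)$ by Lemma~\ref{l.local}(a). Apply Lemma~\ref{l.cs} around $x$, with $F=\Piv_x$, $H=A_x(2r,n)$ and $\phi=1$. By (A1),
\[
\sqrt{\alpha(r)}\,\|\Piv_x\|_s\ge\P[\Piv_x]-O(\theta)\,\alpha(R).
\]
By (A3), the right side is at least a constant times $\alpha(R)$ once $r_0$ is large and $\theta$ is small.
\end{proof}

From now on $\theta$ and $r_0$ are fixed, and
\[
s_r:=\theta/M(r).
\]
We may assume that $s_r\le1/2$ for all $r$.

\subsection{The Cauchy--Schwarz bound}

\begin{proof}[Proof of Lemma~\ref{l.cs}]
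Let $a$ be the indicator of $A(0,r)$. By Cauchy--Schwarz,
\[
\ip F{a\phi}_s\le\|F\|_s\,\|a\|_s\,\|\phi\|_s\le\sqrt{\alpha(r)}\;\|F\|_s\,\|\phi\|_s .
\]
Also, $\ip F{(1-a)\phi}_s\le\ip{A(0,2r)}{1-a}_s\,\ip H\phi_s$. So it suffices to show that
\begin{equation}\label{e.stable}
\P\bigl[\omega\in A(0,2r),\ \omega^s\notin A(0,r)\bigr]\lesssim s\,M(r)\,\alpha(r).
\end{equation}
This is a first moment computation in the style of \cite{Ke}. Starting from $\omega$, replace the bits of $B(r)$ one at a time by those of $\omega^s$. On the event in \eqref{e.stable}, we start in $A(0,2r)$ and end outside it. Each intermediate configuration is uniform, and is independent of whether the next bit is resampled. So the probability in \eqref{e.stable} is at most
\[
s\sum_{y\in B(r)}\P\bigl[y\text{ is pivotal for }A(0,2r)\bigr].
\]
A term with $|y-o|\le32$ is at most $\alpha(32,2r)\lesssim\alpha(r)$. If $k/2<|y-o|\le k$ with $k\in[64,r]$ dyadic, the term is $O(\alpha(k)\alpha(r))$, by Lemma~\ref{l.local}(b) and (A1). There are $O(k^2)$ such $y$, and $\sum_{k\le r}k^2\alpha(k)\lesssim M(r)$ by \eqref{e.M}.
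\end{proof}

\section{Superquadratic decay}\label{s.decay}

\begin{proposition}\label{p.decay}
There is a $c\in(0,1/2]$ such that, for all dyadic $k\ge\ell\ge r_0$ and $t=s_\ell$,
\[
\pi_t(\ell,k)\lesssim(\ell/k)^{2+c}.
\]
\end{proposition}

We first show that the noise levels $s_r$ share a bounded amount of variance.

\begin{lemma}\label{l.budget}
For all dyadic $k\ge r_0$, we have $\sum_rs_r\,k^2\,\pi_{s_r}(0,k)\lesssim1$.
\end{lemma}

\begin{proof}
Let $N$ be the number of clusters of $B(k/2)$ that touch both $B(k/4)$ and $\partial B(k/2)$. These clusters contain disjoint crossings of an annulus. By RSW and BK, $N$ has a geometric tail, so $\E[N^2]\lesssim1$.

Let $x\in B(k/4)$. Suppose that $j$ clusters of $B(k/2)\setminus B(x,0)$ touch both the tile of $x$ and $\partial B(k/2)$. Turning $x$ from black to white merges them, and lowers $N$ by $\max(j-1,0)$. On $A_x(0,k)$ we have $j\ge2$. Thus $-2\nabla_xN\ge A_x(0,k)$. Summing over $x$ and using \eqref{e.grad}, we get for $s\le1$ that
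\[
s\,k^2\,\pi_s(0,k)\lesssim\sum_Ss|S|\,e^{-s|S|}\,\widehat N(S)^2 .
\]
Now set $s=s_r$ and sum over $r$. By \eqref{e.M}, for each $S$, an interval $[2^i,2^{i+1})$ with $i\in\Z$ contains $O(1)$ terms of the sequence $(s_r|S|)_r$. Hence $\sum_rs_r|S|e^{-s_r|S|}\lesssim1$, and Parseval's identity finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.decay}]
Fix $k$, and put $v_r=(k/r)^2\pi_{s_r}(r,k)$ for dyadic $r\in[r_0,k]$. Then $v_k=1$. Since $s_{2r}\le s_r$, we have $\pi_{s_r}(2r,k)\le\pi_{s_{2r}}(2r,k)$. So for $r<k$, \eqref{e.one} gives
\[
v_r\le\tfrac12\,v_{2r}+O(1)\,s_r\,k^2\,\pi_{s_r}(0,k).
\]
We sum over $r$ and move the terms $\frac12v_{2r}$ to the left. By Lemma~\ref{l.budget}, $\sum_rv_r\le C$ for some constant $C$.

Put $w(r,k)=(k/r)^2\pi_t(r,k)$. Since $t\ge s_r$ for $r\ge\ell$, we have shown that
\[
\sum_{\ell\le r\le k}w(r,k)\le C\qquad\text{for all dyadic }k\ge\ell .
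\]
In particular, every term is at most $C$. By \eqref{e.incl} and independence, $w(r,k)\le w(r,m)\,w(m,k)$ for dyadic $r\le m\le k$. We conclude as in Datko's stability theorem \cite{Da}. For $r\ge\ell$ and $k=2^Jr$, summing over $m$ gives
\[
(J+1)\,w(r,k)\le\sum_{r\le m\le k}w(r,m)\,w(m,k)\le C^2 .
\]
Fix $J\ge2$ with $C^2/(J+1)\le1/2$. Then $w(\ell,2^{iJ+j}\ell)\le C\,2^{-i}$ for all $i,j\ge0$. This is the claim, with $c=1/J$.
\end{proof}

\begin{remark}
Since $\pi_t\ge\alpha^2$, we recover the known bound $\alpha(r,k)\lesssim(r/k)^{1+c/2}$. In \cite{GPS}, a bound of this kind is one of the inputs.
\end{remark}

\section{The sharp covariance bound}\label{s.sharp}

\subsection{The statement}

\begin{proposition}\label{p.cov}
For all dyadic $\ell\in[r_0,R/8]$,
\[
\E\bigl[e^{-s_\ell|\Spec_R|};\ \Spec_R\ne\emptyset\bigr]\lesssim\gamma(\ell,R).
\]
\end{proposition}

\subsection{Sides and corners}

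We build the boundary conditions into the coloring. Inside $Q$ we keep the colors. We paint the closed half-planes to the left and to the right of $Q$ white, and the rest of the complement of $Q$ black. Then $f_R=1$ exactly when the two half-planes are joined by a white path. Let $\bA_z(r,k)$ be the four-arm event for this coloring, with clusters formed from the white parts of the tiles. It depends only on the set $\I$ of bits whose tiles meet $Q$. Both \eqref{e.incl} and Lemma~\ref{l.local} hold for $\bA$, with the same proofs. In particular,
\begin{equation}\label{e.pivf}
\{B(z,\ell)\text{ is pivotal for }f_R\}\subset\bA_z(\ell,n).
\end{equation}

Let $\ell\le n\le R/8$ be dyadic, and let $z\in\I$. Take the distance from $z$ to $\partial Q$, round it down to a power of two, and truncate it to the interval $[\ell,n]$. Call the result $d=d_z(n)$. Define $D=D_z(n)\ge d$ in the same way from the distance to the nearest corner. Set
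\[
\beta_z(n)=\Bigl(\frac dD\Bigr)^2\frac Dn\le\frac dn,\qquad a_z(n)=\alpha(\ell,d)\,\beta_z(n).
\]
Then $a_z(\ell)=1$ and $a_z(n)\asymp a_z(n/2)$ for $n>\ell$. Let $Z$ be a maximal subset of $\I$ whose points are at mutual distances greater than $\ell$. The boxes $B(y,\ell)$, $y\in Z$, cover $\I$.

\begin{lemma}\label{l.bdry}
For dyadic $\ell\le m\le n\le R/8$, $z\in\I$ and $t\ge0$,
\begin{equation}\label{e.bdry}
\P[\bA_z(m,n)]\lesssim\frac{a_z(n)}{a_z(m)},\qquad
\|\bA_z(\ell,n)\|_t^2\lesssim\pi_t\bigl(\ell,d_z(n)/4\bigr)\,\beta_z(n).
\end{equation}
Moreover, if $Y\subset Z$ has diameter at most $48n$, then for each dyadic $d\in[\ell,n]$,
\begin{equation}\label{e.count}
\sum_{y\in Y:\ d_y(n)=d}\beta_y(n)\lesssim\Bigl(\frac d\ell\Bigr)^2\frac dn\,\log\frac{2n}d .
\end{equation}
\end{lemma}

\begin{proof}
The event $\bA_z(m,n)$ implies the three independent events
\[
\bA_z(m,d/4),\qquad\bA_z(m\vee d,D/4),\qquad\bA_z(m\vee D,n).
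\]
The first is an ordinary four-arm event, because its annulus lies inside $Q$ unless it is empty.

If $D\ge64(m\vee d)$, the second annulus contains an annulus with radii $4(m\vee d)$ and $D/8$ that is centered on a side of $Q$ and meets no other side. At the top or bottom side, two crossing clusters give a white, a black and a white arm in $Q$. At the left or right side, one of the two clusters avoids the white half-plane, so it has a black arm in $Q$ on each side. In both cases there are three alternating arms in a half-annulus.

If $n\ge64(m\vee D)$, the third annulus contains an annulus with radii $4(m\vee D)$ and $n/2$ centered at a corner. One of the two crossing clusters avoids the white half-plane, so $Q$ contains a white and a black arm.

By (A2), the three probabilities are at most constant multiples of
\[
\alpha(m,d),\qquad\Bigl(\frac{m\vee d}{m\vee D}\Bigr)^2,\qquad\frac{m\vee D}n .
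\]
When the ratio of the radii is bounded, these bounds are trivial. Since $d_z(m)=d\wedge m$ and $D_z(m)=D\wedge m$, their product is comparable to $a_z(n)/a_z(m)$. For the second bound in \eqref{e.bdry}, take $m=\ell$, factor the norm over the three events, and use $\|F\|_t^2\le\P[F]$ for the last two.

Finally, $O(dD/\ell^2)$ points of $Y$ have given values of $d$ and $D$, and each contributes $d^2/(Dn)$. Summing over $D\in[d,n]$ gives \eqref{e.count}.
\end{proof}

\subsection{The recursion}

The following lemma shows that under the noise $s_\ell$, arms beyond scale $\ell$ cost as much as they would in two independent configurations.

\begin{lemma}\label{l.rec}
Let $r_0\le\ell\le n\le R/8$ be dyadic, and let $t=s_\ell$. Then for every $z\in\I$,
\[
p_z(n):=\|\bA_z(\ell,n)\|_t^2\lesssim a_z(n)^2 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{p.decay} and Lemma~\ref{l.bdry}, every $Y\subset Z$ of diameter at most $48n$ satisfies
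\begin{equation}\label{e.W}
\sum_{y\in Y}p_y(n)\lesssim\sum_{\ell\le d\le n}\Bigl(\frac\ell d\Bigr)^c\frac dn\,\log\frac{2n}d\lesssim\Bigl(\frac\ell n\Bigr)^c .
\end{equation}
Fix $z$ and put $u(n)=p_z(n)/a_z(n)^2$. This is bounded for $n\le64\ell$, so assume that $n\ge128\ell$. Let $g$ be the indicator of $\bA_z(\ell,n)$, and let $U=B(z,n/2)$. The event $\bA_z(\ell,n/2)$ contains $\bA_z(\ell,n)$ and depends only on $U$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{e.cs2}
p_z(n)\le\ip g{\bA_z(\ell,n/2)}_t=\ip{\E_Ug}{\bA_z(\ell,n/2)}_t\le\|\E_Ug\|_t\,\sqrt{p_z(n/2)} .
\end{equation}
This step discards the frequencies near the outer boundary. It remains to estimate $\|\E_Ug\|_t^2=\sum_{S\subset U}e^{-t|S|}\widehat g(S)^2$, to which only sets $S\subset\I$ contribute. We sort these sets by the least dyadic $k\ge32\ell$ with $S\subset B(z,k)$.

The sets with $k=32\ell$ contribute
\[
\|\E_{B(z,32\ell)}\,g\|_t^2\le\P[\bA_z(32\ell,n)]^2\lesssim a_z(n)^2 .
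\]
A set with $64\ell\le k\le n/2$ lies in $B(z,2k)$ and meets a box $B(y,\ell)$ with $y\in Z$ and $k/3\le|y-z|\le3k/2$. By \eqref{e.proj} and Lemma~\ref{l.local}(b), the sets that do so for a given $y$ contribute at most
\[
4\,p_z(k/4)\;p_y(k/16)\;\P[\bA_z(2k,n)]^2 .
\]
The last factor is squared because $\E_{B(z,2k)}$ replaces the outermost event by its probability. Summing over $y$ by \eqref{e.W}, and using \eqref{e.bdry}, we bound the contribution of this $k$ by $O(1)\,(\ell/k)^c\,u(k/4)\,a_z(n)^2$.

Inserting these bounds into \eqref{e.cs2}, we obtain a constant $C$ such that
\[
u(n)^2\le u(n/2)\cdot C\Bigl(1+\sum_{\ell\le k<n}(\ell/k)^c\,u(k)\Bigr)\qquad\text{for }n\ge128\ell,
\]
and $u(n)\le C$ for smaller $n$. Define $V(n)=C\bigl(1+\sum_{\ell\le k<n}(\ell/k)^c\,V(k)\bigr)$. Since $V$ is increasing, induction gives $u\le V$. Moreover, $V(\ell)=C$ and $V(2n)=\bigl(1+C(\ell/n)^c\bigr)V(n)$. Therefore $V\le C\prod_{j\ge0}(1+C2^{-cj})<\infty$.
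\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.cov}]
Let $n$ be the largest dyadic number not exceeding $R/8$. Every nonempty subset of $\I$ meets some $B(z,\ell)$ with $z\in Z$. By \eqref{e.proj} with $U=\I$, \eqref{e.pivf} and Lemma~\ref{l.rec}, the expectation in question is $O(1)\sum_{z\in Z}a_z(n)^2$. Using $\beta_z(n)\le d/n$ and \eqref{e.count}, and then \eqref{e.M}, we get
\[
\sum_{z\in Z}a_z(n)^2\lesssim\sum_{\ell\le d\le n}\gamma(\ell,d)\Bigl(\frac dn\Bigr)^2\log\frac{2n}d
\lesssim\gamma(\ell,n)\sum_{\ell\le d\le n}\Bigl(\frac dn\Bigr)^{2\epsilon}\log\frac{2n}d\lesssim\gamma(\ell,R).\qedhere
\]
\end{proof}

\section{The lower tail}\label{s.tail}

We first record that, for all $R\ge1$,
\begin{equation}\label{e.mean}
\E|\Spec_R|\asymp M(R),\qquad\P\bigl[|\Spec_R|=1\bigr]\gtrsim\gamma(1,R).
\end{equation}
For bounded $R$, this holds because $f_R$ is a nonconstant increasing function of boundedly many bits. For large $R$, both lower bounds follow from \eqref{e.first} and (A3). For the upper bound, let $n$ be the largest dyadic number not exceeding $R/8$. Then \eqref{e.pivf} and Lemma~\ref{l.bdry} with $\ell=1$ give
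\[
\sum_x\P[\Piv_x]\lesssim\sum_{z\in Z}a_z(n)\lesssim\sum_{d\le n}M(d)\,\frac dn\,\log\frac{2n}d\lesssim M(R).
\]

\begin{proof}[Proof of Theorem~\ref{t.main}]
By \eqref{e.mean} and \eqref{e.M}, we have to show that the probability in the theorem is comparable to $\gamma(r,R)$.

\medskip\noindent\emph{Upper bound.}
Let $\ell$ be the least dyadic number that is at least $\max(r,r_0)$. If $\ell>R/8$, then $\gamma(r,R)\asymp1$ and there is nothing to prove. Otherwise, since $s_\ell\,\E|\Spec_r|\lesssim1$, Proposition~\ref{p.cov} gives
\[
\P\bigl[0<|\Spec_R|<\E|\Spec_r|\bigr]\lesssim\E\bigl[e^{-s_\ell|\Spec_R|};\ \Spec_R\ne\emptyset\bigr]\lesssim\gamma(\ell,R)\asymp\gamma(r,R).
\]

\noindent\emph{Lower bound.}
Let $\ell\in[r_0,R/16]$ be dyadic, and put $X=s_\ell|\Spec_R|$. By \eqref{e.grad} and \eqref{e.two} with $s=2s_\ell$,
\[
\E\bigl[Xe^{-2X}\bigr]\gtrsim s_\ell\,R^2\,\frac{\alpha(R)^2}{\alpha(\ell)}\asymp\gamma(\ell,R).
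\]
On the other hand, for $K\ge1$, Proposition~\ref{p.cov} gives
\[
\E\bigl[Xe^{-2X};\ X>K\bigr]\le Ke^{-K}\,\E\bigl[e^{-X};\ X>0\bigr]\lesssim Ke^{-K}\gamma(\ell,R).
\]
Since $Xe^{-2X}\le1$, we can fix a large constant $K$ for which
\begin{equation}\label{e.low}
\P\bigl[0<|\Spec_R|\le K/s_\ell\bigr]\gtrsim\gamma(\ell,R).
\end{equation}
By \eqref{e.M} and \eqref{e.mean}, there is a constant $L\ge16$ such that $K/s_\ell<\E|\Spec_r|$ whenever $\ell\le r/L$. If $r\ge Lr_0$, we apply \eqref{e.low} with the largest dyadic $\ell\le r/L$, and note that $\gamma(\ell,R)\asymp\gamma(r,R)$. If $r<Lr_0$, we use the assumption $\E|\Spec_r|>1$. The probability in the theorem is then at least $\P[|\Spec_R|=1]\gtrsim\gamma(1,R)\asymp\gamma(r,R)$.
\end{proof}

\section{Two questions}

\begin{enumerate}
\item Sections~\ref{s.one} and~\ref{s.decay} do not depend on the shape of $Q$ in any essential way. For which quads with rough boundary is there a substitute for Lemma~\ref{l.bdry}? This bears on Problem 7 in \cite[Section 11]{GPS}.
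\item The proof of noise sensitivity for the high temperature Ising model in \cite{TV2} also goes through quasi-multiplicativity for two configurations. Can an analog of Lemma~\ref{l.cs} replace it there?
\end{enumerate}

\appendix
\section{Appendix: gluing in one configuration}

We prove Lemma~\ref{l.glue}. The construction is Kesten's \cite{Ke}, phrased in terms of interfaces as in the appendix of \cite{SS}. We only need to check that it is uniform in the colors outside $B(2r)$.

\begin{proof}[Proof of Lemma~\ref{l.glue}]
Let $\rho>0$ be small, put $\eta=\rho r$, and assume that $\eta\ge100$. An {\bf interface} is a curve along tile edges with white on one side and black on the other.

\medskip\noindent\emph{Interfaces rarely crowd.}
Let $\mathcal C$ be the event that, for some point $x\in\partial B(r)$, two disjoint interfaces outside $B(r)$ run from distance $20\eta$ to distance $r/8$ from $x$. Define $\mathcal C'$ in the same way, with $x\in\partial B(r/2)$ and interfaces inside $B(r/2)$. Then $\mathcal C$ depends only on $B(2r)$, and $\mathcal C'$ is independent of $B(r/4)$.

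Two such interfaces give three alternating arms. Cover the boundary by $O(1/\rho)$ squares of side $\eta$. A square at distance at least $\rho^{1/4}r$ from the corners contains such an $x$ with probability $O(\rho^{3/2})$, by the half-annulus bound in (A2). If $x$ lies in any other square, then an arm runs from distance $2\rho^{1/4}r$ to distance $r/16$ from a corner. Hence $\mathcal C$ and $\mathcal C'$ have probability $O(\rho^{1/2}+\rho^{\epsilon/4})$. By (A1), we can fix $\rho=\rho(\delta)$ such that
\[
\P[\mathcal C]\le\delta,\qquad\P[\mathcal C']\,\alpha(r/4)\le\tfrac12\,\alpha(r/2).
\]

\noindent\emph{Landing points.}
Mark points at spacing $\eta$ along the boundary of $o+[-r,r]^2$. A {\bf pattern} is a quadruple $y=(y_1,\dots,y_4)$ of marked points, in counterclockwise order and at mutual distances at least $10\eta$. Put $U_i=B(y_i,4\eta)$, and let {\bf color $i$} mean white for odd $i$ and black for even $i$. Let $E_y$ be the event that, for each $i$, a path of color $i$ in $B(k)\setminus B(r)$ joins $\partial B(k)$ to $B(y_i,2\eta)$ and avoids all $U_j$ with $j\ne i$. Similarly, define patterns $y'$ on the boundary of $o+[-r/2,r/2]^2$, boxes $U_i'$, and events $E'_{y'}$, now with paths in $B(r/2)\setminus B(0)$ that start at the tile of $o$.

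On $A(r,k)$, consider the four crossing interfaces that bound two crossing clusters. The tiles on their counterclockwise sides contain four paths of alternating colors. Unless $\mathcal C$ occurs, none of these interfaces comes within $20\eta$ of the inner endpoint of another. Taking for $y_i$ the marked points nearest to these endpoints, we see that some $E_y$ occurs. In the same way, $A(0,r/2)\setminus\mathcal C'$ is covered by the events $E'_{y'}$. Since $A(0,r/2)\subset A(0,r/4)$, it follows that
\begin{equation}\label{e.patterns}
\sum_y\P^*[E_y]\ge\P^*[A(r,k)]-\delta,\qquad\sum_{y'}\P[E'_{y'}]\ge\tfrac12\,\alpha(r/2)\gtrsim\alpha(r).
\end{equation}

\noindent\emph{Joining the arms.}
Given $y$ and $y'$, choose four disjoint corridors in $B(r)\setminus B(r/2)$, such that the $i$th runs from $B(y_i',2\eta)$ to $B(y_i,2\eta)$ and avoids $U_j\cup U_j'$ for $j\ne i$. After scaling by $1/r$, their shapes can be taken from a finite list that depends only on $\rho$. Let $G$ be the event that, for each $i$, the $i$th corridor is crossed lengthwise in color $i$, and each of the annuli $U_i\setminus B(y_i,2\eta)$ and $U_i'\setminus B(y_i',2\eta)$ contains a circuit of color $i$ around its center. By RSW and the Harris inequality, $\P[G]\ge c(\rho)>0$ for all large $r$.

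On $E_y\cap G\cap E'_{y'}$, the circuits link the paths of each index $i$. This produces four arms from the tile of $o$ to $\partial B(k)$. Their colors alternate around $o$, because they do so on $\partial B(r/2)$. Hence $A(0,k)$ occurs.

Let $U=\bigcup_i(U_i\cup U_i')$, a subset of $B(2r)$. Outside $U$, the events $E_y$, $G$ and $E'_{y'}$ depend on disjoint sets of bits. Inside $U$, all three are increasing in $U_i\cup U_i'$ for odd $i$, and decreasing for even $i$. We apply the Harris inequality given the bits outside $U$, and then average over the bits of $B(2r)\setminus U$. This gives
\[
\P^*[A(0,k)]\ge\P^*[E_y]\;\P[G]\;\P[E'_{y'}].
\]
There are $O(\rho^{-8})$ pairs $(y,y')$. Summing over them and using \eqref{e.patterns} proves the lemma.
\end{proof}

\end{document}
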